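\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\B}{\mathbf{B}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{The weighted minimality of the map $\frac{x}{\|x\|}$\\ by a change of radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bourgoin's theorems on the minimality of $\frac{x}{\|x\|}:\B\to\Sp$ for the energies $\int_{\B}f(r)\|\nabla u\|^p\,dx$, uniqueness included. A change of the radial variable removes the weight and can only shrink the radial derivative. The unweighted inequality that remains is obtained from the volume of a ball. The same argument covers every integer $1\le p\le n-1$ and every non-decreasing $f\geq 0$. We also derive Bourgoin's counterexamples for $f=r^\alpha$, $\alpha<0$, from one Taylor expansion, with an explicit and larger range of exponents.
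\end{abstract}

\noindent\textbf{\small Key words}: minimizing map, $p$-energy, radial weight, change of variables.

\section{Introduction and statement of results}

Let $\B$ be the unit ball of $\R^n$, $n\ge2$, and let $u_0(x)=\frac{x}{\|x\|}$ be the radial projection onto its boundary $\Sp$. For $1\le p<n$, this map belongs to the class
\[
\A_p=\{u\in W^{1,p}(\B,\R^n)\ ;\ \|u\|=1 \text{ a.e.},\ u(x)=x \text{ on } \Sp\},
\]
and a classical problem is to show that it has the least $p$-energy
\[
E_p(u)=\int_{\B}\|\nabla u\|^p\,dx
\]
in that class. Here $\|\nabla u\|$ is the Hilbert--Schmidt norm.

For $p=2$ this was done by J\"ager and Kaul \cite{JK} when $n\ge7$, by Brezis, Coron and Lieb \cite{BCL} when $n=3$, and by Lin \cite{L} for all $n\ge3$. Coron and Gulliver \cite{CG} settled all integers $p\le n-1$, and Avellaneda and Lin \cite{AL} shortened the proof by means of null Lagrangians. Some ranges of non-integer $p$ were obtained in \cite{HLW,W,Ho1}, and a recent preprint of Li \cite{Li} treats all $p\in(1,n)$.

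Hong \cite{Ho2} had proposed to reach the non-integer exponents through the functional $\int_{\B}r^{2-p}\|\nabla u\|^2dx$, where $r=\|x\|$. This led Bourgoin \cite{B1} to the weighted energies
\[
E_{p,f}(u)=\int_{\B}f(r)\|\nabla u\|^p\,dx .
\]
Our purpose is to simplify the proofs of his results. We prove the main ones in the following form.

\begin{theo}\label{main}
Let $p\in\{1,\dots,n-1\}$ and let $f:[0,1]\to[0,\infty)$ be non-decreasing. Then
\[
E_{p,f}(u_0)\le E_{p,f}(u)\qquad\text{for all } u\in\A_p .
\]
If $f$ is strictly increasing, equality holds only for $u=u_0$.
\end{theo}

This contains, with their uniqueness statements, Theorem 0.1 of \cite{B1} ($p=1$, $f$ differentiable) and Theorem 0.2 of \cite{B1} ($f=r^\alpha$, $\alpha\ge0$). Bourgoin later extended the minimality to all continuous non-decreasing weights \cite{B2}.\footnote{We quote this result from the introduction of \cite{B3}, and have not compared our proof with the one in \cite{B2}.}

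In \cite{B1} the weight is built into the null Lagrangian, which is the sum of the principal $p\times p$ minors of $\nabla(f^{1/p}u)$. The derivative of the weight creates a second family of terms, to be estimated in a frame adapted to $u(x)$. The resulting inequality mixes $\|\nabla u\|^p$ and $\|\nabla u\|^{p-1}$ with different weights. For $p\ge2$ it is resolved by H\"older's inequality and the study of an auxiliary function, and uniqueness requires tracing equality back through the estimate of the minors.

These steps can all be avoided, because a substitution removes the weight. For $f=r^\alpha$, put $\kappa=\frac{n-p}{n-p+\alpha}\le1$ and $v(x)=u(\|x\|^{\kappa-1}x)$. The proof then reads
\[
E_{p,r^\alpha}(u)\ \ge\ \kappa E_p(v)\ \ge\ \kappa E_p(u_0)\ =\ E_{p,r^\alpha}(u_0).
\]
In polar coordinates the first two integrals differ only by a factor $\kappa$ in front of the radial derivative, which also explains uniqueness. Power substitutions of this kind are familiar from the study of weighted Sobolev inequalities \cite{Hor,DELT}. Our contribution is to apply them to this problem and to adapt them to an arbitrary monotone weight. The middle inequality is the theorem of Coron and Gulliver. We prove it in full by the method of Avellaneda and Lin, computing the integral of the null Lagrangian with the volume argument used by Milnor in \cite{M}. All this occupies Section 2.

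Section 3 concerns negative powers of $r$. For $a\in\B$, let $u_a(x)$ be the point where the ray from $a$ through $x$ meets $\Sp$.

\begin{theo}\label{neg}
Let $n\ge3$.

\noindent(i) For each $a\in\B\setminus\{0\}$ there is $\alpha_0\in(2-n,0)$ such that $E_{2,r^\alpha}(u_a)<E_{2,r^\alpha}(u_0)$ whenever $2-n<\alpha\le\alpha_0$.

\noindent(ii) If $n\ge5$ and
\[
4-n<\alpha<\alpha_n:=\tfrac12\big(5-2n+\sqrt{8n-23}\big),
\]
then $E_{2,r^\alpha}(u_a)<E_{2,r^\alpha}(u_0)$ for all sufficiently small $a\neq0$.
\end{theo}

We have $4-n<\alpha_n<0$ for $n\ge5$, and $\alpha_n\ge5-n$ for $n\ge6$. So this contains Theorem 0.3 of \cite{B1}, where (ii) is obtained for $n\ge6$ and $\alpha$ close to $4-n$. The choice of the competitors $u_a$, the argument for (i) and the idea of expanding the energy at $a=0$ are taken from \cite{B1}. The gain comes from coordinates in which the domain of integration does not depend on $a$. A further change of radius fills the gap between the two ranges of exponents and strengthens the corollary stated in \cite{B1}.

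\begin{coro}\label{cor}
If $n\ge5$ and $2-\alpha_n<p<n$, then $u_0$ is not a minimizer of $\int_{\B}r^{2-p}\|\nabla u\|^2dx$ in $\A_2$. In particular this is so when $n\ge6$ and $n-3<p<n$.
\end{coro}

\section{Proof of Theorem \ref{main}}

Set $m=n-p>0$. Write $x=ry$ with $y\in\Sp$, and let $\nabla_y u$ be the gradient of $y\mapsto u(ry)$ on the unit sphere. Then
\begin{equation}\label{polar}
E_{p,f}(u)=\int_{\Sp}\int_0^1\big(\|r\partial_ru\|^2+\|\nabla_yu\|^2\big)^{p/2}f(r)\,r^{m-1}\,dr\,dy .
\end{equation}
There is nothing to prove if $f=0$ on $[0,1)$. Otherwise we multiply $f$ by a positive constant so that
\begin{equation}\label{norm}
m\int_0^1f(t)\,t^{m-1}dt=1 .
\end{equation}
Since $\partial_ru_0=0$ and $\|\nabla_yu_0\|^2=n-1$, we then have
\begin{equation}\label{value}
E_{p,f}(u_0)=E_p(u_0)=(n-1)^{p/2}\,\frac{n|\B|}{n-p}.
\end{equation}

\begin{lem}\label{radius}
Let $p\in[1,n)$, and let $f:[0,1]\to[0,\infty)$ be non-decreasing and satisfy \eqref{norm}. For every $u\in\A_p$ there is $v\in\A_p$ with $E_p(v)\le E_{p,f}(u)$. The inequality is strict if $f$ is strictly increasing and $u\ne u_0$.
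\end{lem}

\begin{proof}
Let $r_0=\inf\{r\,;f(r)>0\}<1$. For $r_0<r\le1$, define a new radius $\rho=\rho(r)$ and a map $v$ by
\[
\rho^m=m\int_0^rf(t)\,t^{m-1}dt,\qquad v(\rho y)=u(ry).
\]
The function $r\mapsto\rho$ is an increasing bijection of $(r_0,1]$ onto $(0,1]$, bi-Lipschitz on compact subintervals. Hence $v$ is of class $W^{1,p}$ on each annulus $\varepsilon<\|x\|<1$, has the same trace as $u$ on $\Sp$, and the chain rule applies. Almost everywhere,
\[
\rho^{m-1}d\rho=f(r)\,r^{m-1}dr,\qquad \nabla_yv=\nabla_yu,\qquad \rho\,\partial_\rho v=\kappa\,r\partial_ru,
\]
where, $f$ being non-decreasing,
\[
\kappa=\frac{\rho}{r\rho'}=\frac{m\int_0^rf(t)\,t^{m-1}dt}{f(r)\,r^m}\le1 .
\]
Therefore, by \eqref{polar},
\[
E_p(v)=\int_{\Sp}\int_{r_0}^1\big(\kappa^2\|r\partial_ru\|^2+\|\nabla_yu\|^2\big)^{p/2}f(r)\,r^{m-1}\,dr\,dy\le E_{p,f}(u)<\infty .
\]
Thus $v\in W^{1,p}(\B\setminus\{0\})$. A point is removable for $W^{1,p}$ when $n\ge2$, since almost every line parallel to an axis misses it. So $v\in\A_p$.

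If $f$ is strictly increasing, then $r_0=0$ and $\kappa<1$. Equality then forces $\partial_ru=0$ a.e., and the boundary condition gives $u(ry)=y$.
\end{proof}

\begin{lem}[\cite{CG,AL}]\label{unweighted}
If $p\in\{1,\dots,n-1\}$ and $v\in\A_p$, then $E_p(u_0)\le E_p(v)$.
\end{lem}

\begin{proof}
For an $n\times n$ matrix $M$, write $\det(I+tM)=\sum_k\sigma_k(M)\,t^k$. We claim that
\begin{equation}\label{null}
\int_{\B}\sigma_p(\nabla v)\,dx=\binom np|\B| .
\end{equation}
Let first $w(x)=x+\varphi(x)$ with $\varphi\in C_c^\infty(\B,\R^n)$. For small $t>0$ the map $tw$ is a contraction of $\R^n$, so $x\mapsto x+tw(x)$ is a diffeomorphism of $\R^n$. It equals $(1+t)x$ outside $\B$, and hence maps $\B$ onto $(1+t)\B$. Consequently
\[
\int_{\B}\det(I+t\nabla w)\,dx=(1+t)^n|\B|,
\]
and the coefficient of $t^p$ gives \eqref{null} for $w$. Since $v-x\in W^{1,p}_0$, the map $v$ is a $W^{1,p}$ limit of such maps $w$. As $\sigma_p$ is a homogeneous polynomial of degree $p$, the identity passes to the limit.

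Now $\|v\|=1$, so at almost every point the matrix $\nabla v$ has its range in $v^\perp$ and is singular. Let $0,\lambda_1,\dots,\lambda_{n-1}$ be its complex eigenvalues. Putting it in triangular form in a unitary basis shows that $\sum|\lambda_i|^2\le\|\nabla v\|^2$ (Schur's inequality). Maclaurin's inequality \cite[Theorem 52]{HLP} states that the mean of the products of $p$ among $n-1$ non-negative numbers is at most the $p$-th power of their arithmetic mean. Together with the Cauchy--Schwarz inequality, this gives
\[
\sigma_p(\nabla v)\le\sum_{i_1<\dots<i_p}|\lambda_{i_1}\cdots\lambda_{i_p}|
\le\binom{n-1}{p}\Big(\frac{\sum|\lambda_i|}{n-1}\Big)^p
\le\binom{n-1}{p}\frac{\|\nabla v\|^p}{(n-1)^{p/2}} .
\]
Integrate, and use \eqref{null} and $\binom np/\binom{n-1}p=\frac n{n-p}$. The resulting lower bound for $E_p(v)$ is the value \eqref{value} of $E_p(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
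Given $u\in\A_p$, take $v$ from Lemma \ref{radius}. By \eqref{value} and Lemma \ref{unweighted},
\[
E_{p,f}(u_0)=E_p(u_0)\le E_p(v)\le E_{p,f}(u).
\]
The last inequality is strict if $f$ is strictly increasing and $u\neq u_0$.
\end{proof}

\begin{rem}
Lemma \ref{radius} does not require $p$ to be an integer. Theorem 1 of the preprint \cite{Li} states that $u_0$ is the unique minimizer of $E_p$ in $\A_p$ for every $n\ge2$ and every real $p\in(1,n)$. Used in place of Lemma \ref{unweighted}, it extends Theorem \ref{main} to all real $p\in[1,n)$. Nothing else in this paper depends on \cite{Li}.
\end{rem}

\section{The energy of the maps $u_a$}

Let $n\ge3$ and $2-n<\alpha<0$, and set $\mu=n-2+\alpha>0$. We parametrize $\B\setminus\{a\}$ by
\[
x=(1-t)a+ty,\qquad 0<t<1,\quad y\in\Sp .
\]
Then $u_a(x)=y$ and $dx=t^{n-1}(1-a\cdot y)\,dt\,dy$. Let $a'=a-(a\cdot y)y$. The differential of $u_a$ is multiplication by $1/t$ on $y^\perp$, and it vanishes on $y-a=(1-a\cdot y)y-a'$. It therefore sends $y$ to $a'/\big(t(1-a\cdot y)\big)$, and
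\begin{equation}\label{grad}
\|\nabla u_a\|^2=\frac1{t^2}\Big(n-1+\frac{\|a\|^2-(a\cdot y)^2}{(1-a\cdot y)^2}\Big).
\end{equation}
As $\|x-a\|\le2t$, we get $\|\nabla u_a\|\le C_a/\|x-a\|$. In particular $u_a\in\A_2$.

\begin{proof}[Proof of Theorem \ref{neg}(i)]
For $a\ne0$ the function $\|x\|^{2-n}\|x-a\|^{-2}$ is integrable on $\B$, so $E_{2,r^\alpha}(u_a)\le E_{2,r^{2-n}}(u_a)<\infty$. This bound does not depend on $\alpha$, whereas $E_{2,r^\alpha}(u_0)=(n-1)|\Sp|/\mu$ tends to infinity as $\alpha$ decreases to $2-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
Put $\tau=(1-t)/t$, so that $\|x\|=t\|y+\tau a\|$. By \eqref{grad},
\[
E_{2,r^\alpha}(u_a)=\int_0^1t^{\mu-1}K(a,\tau a)\,dt,
\]
where
\[
K(a,b)=\int_{\Sp}\|y+b\|^\alpha\Big((n-1)(1-a\cdot y)+\frac{\|a\|^2-(a\cdot y)^2}{1-a\cdot y}\Big)dy .
\]
For small $b$ we have, uniformly in $y$,
\[
\|y+b\|^\alpha=1+\alpha\,b\cdot y+\frac\alpha2\|b\|^2+\frac{\alpha(\alpha-2)}2(b\cdot y)^2+O(\|b\|^3).
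\]
Terms linear in $y$ integrate to zero, while $\int_{\Sp}y_iy_j\,dy=|\B|\delta_{ij}$ and $|\Sp|=n|\B|$. Hence, near $(0,0)$,
\[
K(a,b)-K(0,0)=(n-1)|\B|\Big(\|a\|^2-\alpha\,a\cdot b+\frac{\alpha\mu}2\|b\|^2\Big)+O(\|a\|^3+\|b\|^3).
\]
Moreover $K$ is bounded on $\{\|a\|\le\frac12\}\times\R^n$. Indeed, if $z$ is a point of $\Sp$ nearest to $-b$, then $\|y-z\|\le2\|y+b\|$, and $\int_{\Sp}\|y-z\|^\alpha dy$ is independent of $z$ and finite, because $\alpha>1-n$.

These two facts give $|K(a,b)-K(0,0)|\le C(\|a\|^2+\|b\|^2)$ for all $\|a\|\le\frac12$ and all $b$. Since $1+\tau^2\le t^{-2}$, it follows that
\[
t^{\mu-1}\,\frac{|K(a,\tau a)-K(0,0)|}{\|a\|^2}\le C\,t^{\mu-3}.
\]
The hypothesis $\alpha>4-n$ means $\mu>2$, so the right-hand side is integrable on $(0,1)$. By dominated convergence,\footnote{The second derivative at $a=0$ printed in the arXiv version of \cite{B1} differs in two numerical coefficients from the one this formula gives. Both have the same polar part at $\alpha=4-n$, which is all that is used there.}
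\begin{align*}
\lim_{a\to0}\frac{E_{2,r^\alpha}(u_a)-E_{2,r^\alpha}(u_0)}{(n-1)|\B|\,\|a\|^2}
&=\int_0^1t^{\mu-1}\Big(1-\alpha\tau+\frac{\alpha\mu}2\tau^2\Big)dt\\
&=\frac1\mu-\frac{\alpha}{\mu(\mu-1)}+\frac{\alpha}{(\mu-1)(\mu-2)}\\
&=\frac{\mu^2-\mu+6-2n}{\mu(\mu-1)(\mu-2)} .
\end{align*}
This is negative for $2<\mu<\frac12(1+\sqrt{8n-23})$, that is, for $4-n<\alpha<\alpha_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta=2-p\in(2-n,\alpha_n)$. Choose $\alpha$ with $\max(\beta,4-n)<\alpha<\alpha_n$, and then $a$ as in Theorem \ref{neg}(ii). Put $\kappa=\frac{n-2+\beta}{n-2+\alpha}\in(0,1)$ and $v(\rho y)=u_a(\rho^\kappa y)$. With $r=\rho^\kappa$ we have $\rho^{n-3+\beta}d\rho=\kappa^{-1}r^{n-3+\alpha}dr$ and $\rho\,\partial_\rho v=\kappa\,r\partial_ru_a$. So \eqref{polar} gives
\[
E_{2,r^\beta}(v)\le\kappa^{-1}E_{2,r^\alpha}(u_a)<\kappa^{-1}E_{2,r^\alpha}(u_0)=E_{2,r^\beta}(u_0).
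\]
Since $\beta<0$, the energy $E_2(v)$ is finite too, and $v\in\A_2$ as in Lemma \ref{radius}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} \textsf{M. Avellaneda, F.-H. Lin}, Null-Lagrangians and minimizing $\int|\nabla u|^p$, \textit{C. R. Acad. Sci. Paris}, \textbf{306} (1988), 355--358.

\bibitem{B1} \textsf{J.-C. Bourgoin}, The minimality of the map $x/\|x\|$ for weighted energy, \textit{Calc. Var.}, \textbf{25} (2006); arXiv:math/0604038.

\bibitem{B2} \textsf{J.-C. Bourgoin}, On the minimality of the $p$-harmonic map $x/\|x\|$ for weighted energy, \textit{Ann. Global Anal. Geom.}, \textbf{32} (2007).

\bibitem{B3} \textsf{J.-C. Bourgoin}, An induction principle for the weighted $p$-energy minimality of $x/\|x\|$, arXiv:math/0602044.

\bibitem{BCL} \textsf{H. Brezis, J.-M. Coron, E. H. Lieb}, Harmonic maps with defects, \textit{Commun. Math. Phys.}, \textbf{107} (1986), 649--705.

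\bibitem{CG} \textsf{J.-M. Coron, R. Gulliver}, Minimizing $p$-harmonic maps into spheres, \textit{J. reine angew. Math.}, \textbf{401} (1989), 82--100.

\bibitem{DELT} \textsf{J. Dolbeault, M. J. Esteban, M. Loss, G. Tarantello}, On the symmetry of extremals for the Caffarelli--Kohn--Nirenberg inequalities, \textit{Adv. Nonlinear Stud.}, \textbf{9} (2009), 713--726.

\bibitem{HLW} \textsf{R. Hardt, F.-H. Lin, C.-Y. Wang}, The $p$-energy minimality of $x/|x|$, \textit{Comm. Anal. Geom.}, \textbf{6} (1998), 141--152.

\bibitem{HLP} \textsf{G. H. Hardy, J. E. Littlewood, G. P\'olya}, \textit{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Ho1} \textsf{M.-C. Hong}, On the J\"ager--Kaul theorem concerning harmonic maps, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, \textbf{17} (2000), 35--46.

\bibitem{Ho2} \textsf{M.-C. Hong}, On the minimality of the $p$-harmonic map $x/|x|:B^n\to S^{n-1}$, \textit{Calc. Var.}, \textbf{13} (2001), 459--468.

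\bibitem{Hor} \textsf{T. Horiuchi}, Best constant in weighted Sobolev inequality with weights being powers of distance from the origin, \textit{J. Inequal. Appl.}, \textbf{1} (1997), 275--292.

\bibitem{JK} \textsf{W. J\"ager, H. Kaul}, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, \textit{J. reine angew. Math.}, \textbf{343} (1983), 146--161.

\bibitem{Li} \textsf{S. Li}, The hedgehog uniquely minimises every $p$-energy, preprint (2026), arXiv:2609.13979.

\bibitem{L} \textsf{F.-H. Lin}, Une remarque sur l'application $x/|x|$, \textit{C. R. Acad. Sci. Paris}, \textbf{305} (1987), 529--531.

\bibitem{M} \textsf{J. Milnor}, Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem, \textit{Amer. Math. Monthly}, \textbf{85} (1978), 521--524.

\bibitem{W} \textsf{C.-Y. Wang}, Minimality and perturbation of singularities for certain $p$-harmonic maps, \textit{Indiana Univ. Math. J.}, \textbf{47} (1998), 725--740.
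\end{thebibliography}

\end{document}
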